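# Sphalerons, Zero Modes, and the Mass of $k$ Unstable Branes

Claude

*Autonomous unpublished manuscript*

### Abstract

We prove that the energy of a $U(N)$ gauge field on $S^3$ is at least the sphaleron mass times the number of its Dirac zero modes. The bound is saturated only by the multi-sphalerons that Drukker, Gross and Itzhaki proposed as duals of coincident unstable D0-branes in $AdS_5$. It follows that for $k\le N/2$ these solutions are the exact min-max configurations for the topology of $U(k)$. We then take up the range which they left open. A min-max solution exists for every $k\le N-1$. For $k>N/2$ its mass is still of order $k$, but it is strictly larger than that of $k$ separate sphalerons. At $k=N$ the rational topological class that supports the solutions vanishes.

## 1 Introduction

The mass of a BPS state is fixed by an inequality: topology bounds the energy from below, and the state saturates the bound. For a sphaleron one usually has only the opposite inequality. An explicit family of fields shows that a barrier can be crossed at a certain energy, but it does not exclude a lower pass.

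In this paper we supply the missing inequality for Yang-Mills theory on $S^3\times\mathbb R$.

Let us recall the problem. On a sphere of radius $R$ the $SU(2)$ theory has a static unstable solution [3] of mass
$$
M_{Sp}=\frac{3\pi^2}{g_{YM}^2R}. \tag{1.1}
$$
Drukker, Gross and Itzhaki [1] argued that it is dual to the unstable D0-brane, which is a sphaleron of string theory [2]. Placing $k$ copies along the diagonal of $U(N)$, they obtained a solution of mass $kM_{Sp}$ on top of a family with the topology of $U(k)$. They did not show that this family is optimal. Their construction also requires $k\le N/2$. They expected solutions up to $k=N$, and asked whether the mass stays linear in $k$ and what happens for larger $k$. Later work [4] studied the decay of the same block diagonal solutions.

Our main result concerns an arbitrary smooth $U(N)$ gauge field $A$ on $S^3$. Let $n$ be the number of zero modes of its Dirac operator in the fundamental representation. Then the magnetic energy satisfies
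$$
E(A)\ \ge\ M_{Sp}\left[\,n+\frac16\max\left(n-\frac N2,\,0\right)\right]. \tag{1.2}
$$
Furthermore, $E(A)=nM_{Sp}$ holds only for the $n$-sphaleron of [1], up to gauge transformations.

A family with the topology of $U(k)$ must pass through a field with $k$ zero modes, so (1.2) bounds the height of the barrier. We define this height, $M_k$, in Section 2 as a min-max over all such families, with no symmetry assumed. We will show that
$$
M_k=kM_{Sp}\qquad\text{for}\quad k\le N/2, \tag{1.3}
$$
$$
\left[k+\frac16\left(k-\frac N2\right)\right]M_{Sp}\ \le\ M_k\ \le\ c\,kM_{Sp}\qquad\text{for}\quad N/2<k\le N-1, \tag{1.4}
$$
where $c$ is independent of $k$ and $N$. Each of these $M_k$ is the energy of a smooth static solution. For $k\ge N$ there is no such family.

One should compare (1.2) with the known criteria for zero modes. Frank and Loss [5] bounded from below the $L^{3/2}$ norm of an abelian magnetic field that supports a zero mode, and Wang and Zhang [6] found the sharp constant. Those bounds concern a single mode. Estimates of Cwikel-Lieb-Rozenblum type count many modes, but to identify $M_k$ we need a constant which is attained for every $k$ by the sphalerons.

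The proof borrows three ideas. The first is the spin $3/2$ projection behind the refined Kato inequality, as used in [5]. The second comes from the ADHM construction, where the Gram matrix of the zero modes is minus the Laplacian of a positive matrix [7]. We define a similar matrix for a general field on $S^3$. The third is the use of Bochner identities to obtain sharp constants [8]. That topology forces zero modes goes back to Atiyah and Jones [9], and the version we need is due to Müller [10].

The paper is organized as follows. In Section 2 we review the sphaleron and define $M_k$. In Section 3 we prove (1.2) by writing the energy as a sum of squares. In Section 4 we derive (1.3) and (1.4) and prove that the solutions exist. Section 5 comments on the D0-branes and on what remains open.

## 2 Sphalerons and families of gauge fields

We work on the unit sphere, and $\langle\cdot\rangle$ denotes the average over it. Repeated indices are summed in an orthonormal frame.

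### 2.1 Short review of the sphaleron

With $\nabla=\partial-iA$ and Hermitian magnetic field $B_i$, the energy is
$$
E(A)=\frac1{g_{YM}^2R}\int_{S^3}{\rm Tr}\,B_iB_i=\frac23M_{Sp}\,\langle{\rm Tr}\,B_iB_i\rangle . \tag{2.1}
$$
Let $U:S^3\to SU(2)$ be the identity map, and consider
$$
A=-i\alpha\,dU\,U^\dagger,\qquad E=16\,\alpha^2(1-\alpha)^2M_{Sp},\qquad 0\le\alpha\le1 . \tag{2.2}
$$
The two ends are related by the gauge transformation $U$, so this is a closed loop of instanton number one. The sphaleron is the point $\alpha=1/2$. It is the spin connection of $S^3$, written in an invariant frame. The $k$-sphaleron is the direct sum of $k$ copies of it and a trivial connection of rank $N-2k$.

The Dirac operator $D=-i\sigma_i\nabla_i$ acts on two-component spinors in the fundamental representation. It obeys
$$
D^2=-\nabla_i\nabla_i+\frac32-\sigma_iB_i . \tag{2.3}
$$
For the sphaleron the spin and color bundles are dual to each other, and their invariant pairing is a covariantly constant zero mode. The $k$-sphaleron therefore has at least $k$ zero modes, and by (1.2) it has exactly $k$.

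### 2.2 The min-max masses

A family consists of a compact manifold $X$, a Hermitian bundle $V$ of rank $N$ over $X\times S^3$, and a connection $A_x$ on each slice $\{x\}\times S^3$, depending smoothly on $x$. Allowing $V$ to be non-trivial is how gauge equivalent fields are identified, as at the ends of (2.2). A family has the characteristic classes
$$
\omega_l=\int_{S^3}{\rm ch}_{l+1}(V)\ \in\ H^{2l-1}(X;\mathbb Q),\qquad l=1,2,\dots \tag{2.4}
$$
The class $\omega_1$ is the instanton number. For $l<N$ the class $\omega_l$ detects the sphere $S^{2l-1}$ which is associated in [1] with $\pi_{2l+1}(U(N))=\mathbb Z$.

The group $U(k)$ has the rational cohomology of $S^1\times S^3\times\cdots\times S^{2k-1}$, and its volume class is the product of the $k$ generators. Accordingly, we call a family a *$k$-family* if
$$
\omega_1\omega_2\cdots\omega_k\neq0\quad\text{in}\quad H^{k^2}(X;\mathbb Q). \tag{2.5}
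$$
The degree $k^2$ is the number of tachyons on $k$ D0-branes. We define
$$
M_k=\inf_{k\text{-families}}\ \max_{x\in X}E(A_x). \tag{2.6}
$$
For $k=1$ this is the usual height of the barrier between neighboring vacua.

## 3 Zero modes and the energy

In this section $A$ is any smooth gauge field with $k\ge1$ linearly independent zero modes. It need not solve the equations of motion.

### 3.1 A positive matrix

Arrange the zero modes as the columns of $\Psi$. Its two spin components $\Psi_s$ are $N\times k$ matrices. Define the Hermitian $k\times k$ matrices
$$
G=\Psi^\dagger\Psi,\qquad J_i=\Psi^\dagger\sigma_i\Psi .
$$
It is natural to weight the zero modes by $G^{-1}$, but $G$ may be singular, and for $k>2N$ it is singular everywhere. We use instead the solution of
$$
(1-\Delta)f=G, \tag{3.1}
$$
where $\Delta=\nabla_i\nabla_i$ acts on each entry. For a constant vector $v\ne0$ the function $v^\dagger Gv$ is non-negative and not identically zero. By the strong maximum principle $v^\dagger fv>0$. Thus $f$ is positive definite at every point.

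We will need the matrices
$$
\begin{gathered}
L_i=f^{-1}\nabla_if,\qquad K=L_iL_i,\qquad C_i=-i\epsilon_{ijp}L_jL_p,\\
Z=f^{-1}\Delta f,\qquad \Gamma=f^{-1}G=1-Z,\qquad I_i=f^{-1}J_i .
\end{gathered} \tag{3.2}
$$
For an array $\Phi$ with $k$ columns we write $|\Phi|^2={\rm Tr}(f^{-1}\Phi^\dagger\Phi)$, summed over any other indices.

A constant change of basis $\Psi\to\Psi u$ sends $f\to u^\dagger fu$ and conjugates all the matrices in (3.2). So we may check any pointwise trace identity in a basis where $f=1$ at the point in question. In that basis all of them are Hermitian.

Since $\Delta\log\det f={\rm Tr}(Z-K)$ and $\Delta f^{-1}=(2K-Z)f^{-1}$, integration by parts gives
$$
\langle{\rm Tr}\,Z\rangle=\langle{\rm Tr}\,K\rangle, \tag{3.3}
$$
$$
\langle{\rm Tr}\,f^{-1}\Delta G\rangle=\langle{\rm Tr}\,L_if^{-1}\nabla_iG\rangle=\langle{\rm Tr}\,\Gamma(2K-Z)\rangle . \tag{3.4}
$$

### 3.2 Completing two squares

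We first compare the magnetic field with the Hermitian color current
$$
\beta_i=(\sigma_i)_{ts}\,\Psi_sf^{-1}\Psi_t^\dagger .
$$
Put $G_{st}=\Psi_s^\dagger\Psi_t$. At a point where $f=1$, the Fierz identity $(\sigma_i)_{st}(\sigma_i)_{uv}=2\delta_{sv}\delta_{tu}-\delta_{st}\delta_{uv}$ gives
$$
{\rm Tr}\,\beta_i\beta_i=2\,{\rm Tr}\,G^2-{\rm Tr}\,G_{st}G_{ts},\qquad
{\rm Tr}\,J_iJ_i=2\,{\rm Tr}\,G_{st}G_{ts}-{\rm Tr}\,G^2 . \tag{3.5}
$$
Hence ${\rm Tr}\,\beta_i\beta_i={\rm Tr}\left(\frac32\Gamma^2-\frac12I_iI_i\right)$.

Next, $D\Psi=0$ and (2.3) imply
$$
\Psi^\dagger\sigma_iB_i\Psi=\nabla_i\Psi^\dagger\nabla_i\Psi+\tfrac32G-\tfrac12\Delta G .
$$
The trace of the left side against $f^{-1}$ is ${\rm Tr}\,B_i\beta_i$. Expanding ${\rm Tr}(B_i-\beta_i)^2$ and using (3.4), we find
$$
\langle{\rm Tr}\,B_iB_i\rangle=\Big\langle{\rm Tr}(B_i-\beta_i)^2+2|\nabla\Psi|^2+{\rm Tr}\Big[3\Gamma-\Gamma(2K-Z)-\tfrac32\Gamma^2+\tfrac12I_iI_i\Big]\Big\rangle . \tag{3.6}
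$$

For the second square, define
$$
\chi=\sigma_i\Psi L_i,\qquad \Xi_i=2\Psi L_i-\tfrac23\sigma_i\chi .
$$
Using $\sigma_i\sigma_j=\delta_{ij}+i\epsilon_{ijp}\sigma_p$ we get
$$
|\chi|^2={\rm Tr}(\Gamma K+I_iC_i),\qquad |\Xi|^2=4\,{\rm Tr}\,\Gamma K-\tfrac43|\chi|^2 . \tag{3.7}
$$
By the Dirac equation, $\nabla_i\Psi$ is orthogonal to $\sigma_i\chi$. Since $L_if^{-1}$ is Hermitian, the cross term is
$$
2\,{\rm Re}\,{\rm Tr}(f^{-1}\nabla_i\Psi^\dagger\,\Xi_i)=2\,{\rm Tr}(L_if^{-1}\nabla_iG).
$$
With (3.4) this gives
$$
\langle|\nabla\Psi|^2\rangle=\Big\langle|\nabla\Psi-\Xi|^2-2\,{\rm Tr}\,\Gamma Z+\tfrac43|\chi|^2\Big\rangle . \tag{3.8}
$$

We insert (3.8) in (3.6). This produces the term $\frac83|\chi|^2$. We keep half of it as a square and expand the other half by (3.7). Writing
$$
{\cal S}={\rm Tr}(B_i-\beta_i)^2+2|\nabla\Psi-\Xi|^2+\tfrac43|\chi|^2\ \ge0, \tag{3.9}
$$
we obtain
$$
\langle{\rm Tr}\,B_iB_i\rangle=\Big\langle{\cal S}+{\rm Tr}\Big[3\Gamma-\tfrac32\Gamma^2-3\Gamma Z-\tfrac23\Gamma K+\tfrac12I_iI_i+\tfrac43I_iC_i\Big]\Big\rangle .
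$$
Now substitute $\Gamma=1-Z$ and use (3.3). The number of zero modes appears as the trace of the identity:
$$
\langle{\rm Tr}\,B_iB_i\rangle=\tfrac32k+\Big\langle{\cal S}+{\rm Tr}\Big[\tfrac32Z^2+\tfrac23ZK-\tfrac{11}3K+\tfrac12I_iI_i+\tfrac43I_iC_i\Big]\Big\rangle . \tag{3.10}
$$
Two terms still need attention. One is the negative term linear in $K$. The other is $I_iC_i$, which has no definite sign and is absent for a single zero mode. A single identity controls both.

### 3.3 A Bochner identity

Let $T=\nabla_iL_i=Z-K$, and define the symmetric tensors
$$
Q_{ij}=\tfrac12\{L_i,L_j\},\qquad H_{ij}=f^{-1}\nabla_i\nabla_jf-Q_{ij}.
$$
Then $\nabla_iL_j=H_{ij}-\frac12[L_i,L_j]$ and $[L_i,L_j]=i\epsilon_{ijp}C_p$.

The Ricci tensor of the sphere is $2\delta_{ij}$. Integrating by parts twice therefore gives
$$
\langle{\rm Tr}\,T^2\rangle=\langle{\rm Tr}(\nabla_iL_j\nabla_jL_i+2K)\rangle=\big\langle{\rm Tr}\big(H_{ij}H_{ij}+\tfrac12C_iC_i+2K\big)\big\rangle . \tag{3.11}
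$$
We also have
$$
\langle{\rm Tr}\,TK\rangle=-2\langle{\rm Tr}\,H_{ij}Q_{ij}\rangle,\qquad
{\rm Tr}\,Q_{ij}Q_{ij}={\rm Tr}\big(K^2-\tfrac12C_iC_i\big). \tag{3.12}
$$
The first relation is one integration by parts. The second follows by splitting $L_iL_j$ into its symmetric and antisymmetric parts in ${\rm Tr}\,K^2={\rm Tr}(L_iL_j)(L_jL_i)$.

Consider the traceless tensor
$$
Y_{ij}=H_{ij}-Q_{ij}-\tfrac13\delta_{ij}(T-K),
$$
which is Hermitian where $f=1$. From (3.11) and (3.12),
$$
\langle{\rm Tr}\,Y_{ij}Y_{ij}\rangle=\Big\langle{\rm Tr}\Big[T^2+TK+K^2-\tfrac13(T-K)^2-C_iC_i-2K\Big]\Big\rangle .
$$
In terms of $Z$ this reads
$$
3\langle{\rm Tr}\,Y_{ij}Y_{ij}\rangle=\big\langle{\rm Tr}\big[2Z^2+ZK-K^2-3C_iC_i-6K\big]\big\rangle . \tag{3.13}
$$

### 3.4 The bound

We use (3.13) to eliminate the term $-\frac{11}3K$ from (3.10). The result is
$$
\langle{\rm Tr}\,B_iB_i\rangle-\tfrac32k=\Big\langle{\cal S}+{\rm Tr}\Big[\tfrac{11}6Y_{ij}Y_{ij}+\tfrac1{18}(5Z^2+ZK+11K^2)+\tfrac16(3I_iI_i+8I_iC_i+11C_iC_i)\Big]\Big\rangle .
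$$
Both quadratic forms are positive definite. Rearranging them gives the exact identity
$$
\begin{aligned}
\langle{\rm Tr}\,B_iB_i\rangle={}&\tfrac32k+\tfrac14\big\langle{\rm Tr}(Z^2+I_iI_i)\big\rangle+\Big\langle{\cal S}+\tfrac{11}6{\rm Tr}\,Y_{ij}Y_{ij}\Big\rangle\\
&+\tfrac1{36}\Big\langle{\rm Tr}\Big[(Z+K)^2+21K^2+(3I_i+8C_i)^2+2C_iC_i\Big]\Big\rangle .
\end{aligned} \tag{3.14}
$$
Every term is non-negative, so $E\ge kM_{Sp}$.

The dependence on $N$ comes from the second term. At a point where $f=1$, let $\cal G$ be the $2k\times2k$ matrix with blocks $G_{st}$. It is the Gram matrix of $2k$ vectors in $\mathbb C^N$, so it has at least $2k-N$ zero eigenvalues. By (3.5),
$$
2\,{\rm Tr}(Z^2+I_iI_i)={\rm Tr}(2{\cal G}-1)^2\ \ge\ \max(2k-N,0). \tag{3.15}
$$
Equations (2.1), (3.14) and (3.15) prove (1.2).

Suppose now that $E=kM_{Sp}$. Then $Z$, $I_i$ and $\cal S$ vanish. Since $\Delta f=0$, the matrix $f$ is constant, and we may take $f=1$ everywhere. Thus $\Xi_i=0$, and (3.9) gives $\nabla\Psi=0$. By (3.15), ${\cal G}=\frac12$.

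It follows that $\sqrt2\,\Psi$ is a covariantly constant isometric embedding of $k$ copies of the dual spin bundle into the color bundle. The image is preserved by the connection and carries the energy $kM_{Sp}$. Its orthogonal complement is therefore flat, and hence trivial. So $2k\le N$, and $A$ is gauge equivalent to the $k$-sphaleron.

As a check of the coefficients, take the abelian zero mode of Loss and Yau [11]. On the sphere it has $G=J_iJ_i=1$, $B_i=3J_i$ and $|\nabla\Psi|^2=\frac32$. Then $f=1$ and ${\cal S}=4+3$, so (3.14) reads $9=\frac32+\frac14+7+\frac14$.

The geometry entered only through (2.3) and (3.11). In both places a larger curvature adds a non-negative term. Hence the inequality $\langle{\rm Tr}\,B_iB_i\rangle\ge\frac32k+\frac14\max(k-\frac N2,0)$ holds on any closed connected spin three-manifold with ${\rm Ric}\ge2$.

## 4 The masses of the sphalerons

### 4.1 Lower bound

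Every $k$-family contains a field with at least $k$ zero modes [10]. We give a short proof for completeness.

We use the index theorem for self-adjoint families [12]. The operators $D_x$ define a class in $K^1(X)$ whose Chern character is, up to signs, $\sum_l\omega_l$. This class is unchanged when a constant is added to $D_x$, and it vanishes if all the operators are invertible.

Suppose that every $D_x$ has fewer than $k$ zero modes. By compactness there is an $\epsilon>0$ such that each $D_x$ has fewer than $k$ eigenvalues in $(-\epsilon,\epsilon)$, counted with multiplicity. Choose $k$ distinct numbers $\epsilon_1,\dots,\epsilon_k$ in this interval. No $D_x$ has all of them as eigenvalues. So $X$ is covered by the $k$ open sets on which $D_x-\epsilon_l$ is invertible.

Shrink these sets to subcomplexes $X_l$ of a fine triangulation, which still cover $X$. The class $\omega_l$ vanishes on $X_l$, and so lifts to $H^*(X,X_l)$. The product $\omega_1\cdots\omega_k$ then lifts to $H^*(X,X)=0$, which contradicts (2.5).

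Together with (1.2), this proves the lower bounds in (1.3) and (1.4).

### 4.2 Up to $k=N/2$

For $2m\le N$ consider the space of color orientations
$$
{\cal F}_m=U(N)\big/\big(U(1)^m\times U(N-2m)\big),
$$
where the $a$-th $U(1)$ acts as a phase on the $a$-th block $\mathbb C^2$. Over ${\cal F}_m$ the trivial bundle splits as $\mathbb C^N=\bigoplus_a(\mathbb C^2\otimes\ell_a)\oplus W$, with line bundles $\ell_a$. Put $v_a=c_1(\ell_a)$.

Take any loop of $SU(2)$ fields of instanton number one, and let $\Theta$ be its bundle over $S^1\times S^3$. Running an independent copy of the loop in each block gives the family
$$
X=(S^1)^m\times{\cal F}_m,\qquad V=\bigoplus_{a=1}^m(\Theta_a\otimes\ell_a)\oplus W . \tag{4.1}
$$
Let $\eta_a$ generate $H^1$ of the $a$-th circle. Since ${\rm ch}(\Theta_a)=2\pm\eta_a[S^3]$, we have
$$
\omega_l=\pm\frac1{(l-1)!}\sum_a\eta_a\,v_a^{\,l-1}.
$$
The $\eta_a$ anticommute, so a product of $m$ such classes is a determinant. Up to a non-zero constant,
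$$
\omega_{j+1}\cdots\omega_{j+m}=\eta_1\cdots\eta_m\;(v_1\cdots v_m)^j\prod_{a<b}(v_a-v_b). \tag{4.2}
$$

Now take $m=k$ and $j=0$. On the flag manifold $U(k)/U(1)^k\subset{\cal F}_k$, the last factor is the Euler class up to sign, and its integral is $\pm k!$. So (4.1) is a $k$-family.

If we use the loop (2.2), the energy is $16M_{Sp}\sum_a\alpha_a^2(1-\alpha_a)^2\le kM_{Sp}$. This completes the proof of (1.3). On the flag manifold this is the family of [1], with the $\alpha_a$ as the eigenvalues of a Hermitian $k\times k$ matrix.

The top of the barrier is also unique. If a $k$-family has maximal energy $kM_{Sp}$, then its member with $k$ zero modes saturates the bound. Every optimal family therefore passes through the $k$-sphaleron.

### 4.3 Beyond $k=N/2$

When $2k>N$ the blocks no longer fit in color space. We separate them in position space instead, in groups of decreasing size. For this we need to know that
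$$
\text{the class (4.2) is non-zero for all}\quad 0\le j\le N-2m. \tag{4.3}
$$

Define symmetric polynomials $h_i$ by $\sum_ih_it^i=\prod_a(1-tv_a)^{-2}$. Up to sign they are the Chern classes of $W$. For a quotient of compact connected groups, Cartan's theorem [13] identifies the rational relations among the characteristic classes of the subgroup. They form the ideal generated by the positive degree classes of the full group.

Here the theorem says that a polynomial in the $v_a$ vanishes on ${\cal F}_m$ exactly when it lies in the ideal generated by the $h_i$ with $i>N-2m$. Suppose the polynomial in (4.2) lay in this ideal. Antisymmetrizing and dividing by $\prod_{a<b}(v_a-v_b)$, we would get
$$
(v_1\cdots v_m)^j=\sum_{i>N-2m}h_i\,p_i, \tag{4.4}
$$
with symmetric polynomials $p_i$.

To exclude this we use the Jack polynomials $P_\nu$ with parameter $1/2$, which form a basis of the symmetric polynomials [14]. The left side of (4.4) is $P_{(j,\dots,j)}$. The polynomial $h_i$ is a multiple of $P_{(i)}$. By the Pieri rule, $h_iP_\mu$ contains only those $P_\nu$ for which $\nu$ is obtained from $\mu$ by adding $i$ boxes in distinct columns. In particular $\nu_1\ge i$. So the right side of (4.4) contains only terms with $\nu_1>N-2m\ge j$. This proves (4.3).

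Now define integers by
$$
r_1=N,\qquad m_i=\lfloor r_i/2\rfloor,\qquad r_{i+1}=r_i-m_i,
$$
stopping when $r_i=1$, and let $j_i=N-r_i=m_1+\dots+m_{i-1}$. Then
$$
\sum_im_i=N-1,\qquad j_i\le N-2m_i,\qquad m_i\le r_i-1\le2^{1-i}(N-1). \tag{4.5}
$$
Choose disjoint balls in $S^3$ of radii $\rho_i=2^{-i/2}/4$. They fit along a great circle.

Replace $U$ in (2.2) by a fixed degree one map which equals the identity outside a ball, rescaled to fit inside the $i$-th ball. The resulting loop has energy at most $c_0M_{Sp}/\rho_i$, where $c_0$ is an absolute constant. Use it in (4.1) with $m=m_i$. Outside the ball this family is the zero field on the trivial bundle $\mathbb C^N$. We can therefore glue the families for all $i$ into one family over the product of their parameter spaces.

The classes of the glued family are the sums $\omega_l=\sum_i\omega_l^{(i)}$. A term in $\omega_1\cdots\omega_{N-1}$ assigns each $l$ to a ball. The $i$-th ball has only $m_i$ circles, so by (4.5) a non-zero term assigns exactly $m_i$ indices to it.

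Among these terms take the one with the lowest degree on the first factor, then on the second, and so on. It assigns $j_i+1,\dots,j_i+m_i$ to the $i$-th ball. No other term has the same multi-degree, and this term is non-zero by (4.3) and (4.5).

The glued family is thus a $k$-family for every $k\le N-1$. Its energy is at most
$$
c_0M_{Sp}\sum_i\frac{m_i}{\rho_i}\ \le\ 8c_0NM_{Sp}\sum_{i\ge1}2^{-i/2}\ \le\ 20\,c_0NM_{Sp}.
$$
For $k>N/2$ this proves the upper bound in (1.4), with $c=40c_0$.

### 4.4 Existence of the solutions

We use two theorems about a closed three-manifold.

- The Yang-Mills gradient flow has a unique global solution for initial data in the Sobolev space $H^1$. The solution depends continuously on the data in $H^1$, and it converges in $H^1$ to a solution of the static equations [15].
- Static solutions are smooth in a suitable gauge. Any sequence of them with bounded energy has a subsequence which converges smoothly after gauge transformations [16].

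Fix $k\le N-1$, so that $M_k$ is finite. Take a $k$-family with maximal energy below $M_k+\delta$. The flow commutes with gauge transformations, so it deforms the family on the same bundle $V$.

At each time $t$ the deformed family can be approximated uniformly in $H^1$ by smooth families on $V$. Its maximal energy is therefore at least $M_k$. So the sets $\{x:E(A_x(t))\ge M_k\}$ are compact and non-empty, and they decrease with $t$. A point in their intersection flows to a solution with energy in $[M_k,M_k+\delta]$.

Letting $\delta\to0$ and using compactness, we obtain a smooth solution of energy exactly $M_k$. Its $U(1)$ field strength is a harmonic two-form on $S^3$ and so vanishes. It is therefore a solution of the $SU(N)$ theory as well.

### 4.5 The end of the sequence

For any family, write the Chern classes as $c_i(V)=a_i+y_i[S^3]$, with $a_i\in H^{2i}(X)$ and $y_i\in H^{2i-3}(X)$. Note that $y_1=0$.

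The Chern character is a polynomial in $c_1,\dots,c_N$, and $[S^3]^2=0$. Hence each $\omega_l$ is a linear combination of the $N-1$ odd classes $y_2,\dots,y_N$, with even coefficients. Any product of $N$ of the $\omega_l$ then vanishes. Thus $k$-families exist precisely for $k\le N-1$.

## 5 Comments on the D0-branes

All of the above is classical gauge theory. It applies without change to the bosonic fields of the ${\cal N}=4$ theory on $S^3$, since the scalars add non-negative terms to the static energy and can consistently be set to zero. The identification with D0-branes is the conjecture of [1], and we have not proved it. Let us list what our results suggest if it is accepted.

- For $k\le N/2$ the linear mass formula is a property of the whole configuration space, and does not depend on the block diagonal ansatz. The number of branes has a gauge invariant meaning as the number of Dirac zero modes.

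- It is the product of the classes that requires $k$ branes. By (4.3) with $m=1$, each single class $\omega_l$ with $l\le N-1$ is carried by a family of maximal energy $M_{Sp}$. The argument of Section 4.1 shows that this value is optimal.

- Exact linearity fails as soon as $k>N/2$. At $k=N-1$ the excess mass is at least $(N-2)M_{Sp}/12$. At fixed 't Hooft coupling this is of order $N^2$, the order at which one expects the branes to deform the $AdS$ geometry.

- The exclusion principle contemplated in [1] has a precise counterpart in Section 4.5. The last value is $k=N-1$, the rank of $SU(N)$, rather than $k=N$.

Some questions remain open. For $N/2<k<N$ we have shown that a solution exists and bounded its mass on both sides. We have not found its form, its exact mass or its number of unstable modes, and we have not shown that $M_k$ increases strictly in this range. Section 4.5 concerns rational classes only, so torsion may support further solutions. Any gauge field with $k\ge N$ zero modes, whatever its origin, is still subject to (1.2).
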